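# Norms of Minimal Completely Bounded Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that every operator space of dimension $n\ge 8$ is the range of a projection on $B(H)$ with completely bounded norm at most $(1+(n-1)\sqrt{n+1})/n$. This bound is attained whenever $\mathbb C^n$ contains $n^2$ equiangular lines. For $2\le n\le 7$ the same estimate is obtained up to an error smaller than $1/40$. In particular, Pisier's bound $\sqrt n$ is not attained in any dimension $n\ge2$, which answers a question of H. H. Lee.

## 1. Introduction and the main results

This paper gives upper estimates for completely bounded (cb) projections onto finite-dimensional operator spaces. Pisier [P.1, §9] proved a noncommutative Kadec–Snobar theorem: every $n$-dimensional subspace of $B(H)$ is the range of a projection of cb norm at most $\sqrt n$. Particular spaces were studied by Haagerup, Junge, Pisier and Shlyakhtenko ([HP], [PS], [J]), but we know of no better general estimate in the literature. Lee [Le] asked whether the value $\sqrt n$ is ever attained for $n\ge 2$, and proved that this is equivalent to the same question for the exactness constant.

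For Banach spaces much more is known. König and Tomczak-Jaegermann [KT] found an upper bound for projection constants which is attained when a maximal system of equiangular lines exists. Chalmers and Lewicki [CL] showed that one step of their proof is incorrect. A complete proof was given by Deręgowska and Lewandowska [DL], building on work of Bukh and Cox [BC].

We show that for $n\ge8$ the complex bound of [KT] holds for all operator spaces. This determines the largest cb projection constant in every such dimension in which $n^2$ equiangular lines exist. For instance, it equals $11/4$ in dimension $8$.

Our operator space terminology follows [P.2], and all scalars are complex. The *cb projection constant* of a finite-dimensional space $E\subset B(H)$ is
$$\lambda_{cb}(E)=\inf\{\|P\|_{cb}\mid P \text{ is a projection from } B(H)\text{ onto }E\}.$$
It does not depend on the completely isometric embedding. Put
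$$\Lambda(n)=\sup\{\lambda_{cb}(E)\mid \dim E=n\},\qquad G(n)=\frac{1+(n-1)\sqrt{n+1}}{n}.$$

For a matrix $x$, we write $\|x\|$ for the operator norm, $\|x\|_p$ for the Schatten norms, and $\bar x$ for the entrywise conjugate. The operator $\bar x\otimes y$ is identified with the map $\xi\mapsto y\xi x^*$ between spaces of matrices with the Hilbert–Schmidt norm.

Unit vectors $v_1,\dots,v_N\in\mathbb C^n$ span *equiangular lines* if $|\langle v_i,v_l\rangle|=\beta<1$ for all $i\ne l$. Gerzon's bound (cf. [LS], [KT]) states that $N\le n^2$. If $N=n^2$, then $\beta=1/\sqrt{n+1}$ and $\sum_i v_iv_i^*=nI$. Systems of $n^2$ lines are known for $n=8$ [H], for all $n\le 21$ and for many larger $n$ [ACFW]. Zauner [Z] conjectured that they exist for every $n$.

**Theorem 1.1.** **(a)** *Every $n$-dimensional operator space $E$ satisfies*
$$\lambda_{cb}(E)\le\begin{cases}G(n)&\text{if } n\ge 8,\\ G(n)+1/40&\text{if } 2\le n\le 7.\end{cases}\tag{1.1}$$
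*In particular, $\Lambda(n)<\sqrt n$ for all $n\ge2$.*

**(b)** *If $n\ge8$ and $\mathbb C^n$ contains $n^2$ equiangular lines, then $\Lambda(n)=G(n)$. The supremum is attained by a subspace of $\ell_\infty^{n^2}$.*

**(c)** *If $n\ge 8$ and $n-1$ is a prime power, then*
$$\sqrt{n-1}+\frac1n-\frac1{n\sqrt{n-1}}\le\Lambda(n)\le\sqrt{n-1}+\frac1n .$$

**Remarks.** **(i)** We have $G(n)=\sqrt n-1/(2\sqrt n)+O(1/n)$. Part (c) shows, independently of Zauner's conjecture, that the correction to $\sqrt n$ has the right size and the right constant.

**(ii)** The lower estimates in (b) and (c) come from the Banach spaces constructed in [KLL] and [K]. The new assertion is (a).

**(iii)** For $2\le n\le7$ we do not determine $\Lambda(n)$. The table at the end of the paper shows the remaining gaps.

The proof starts from a formula for $\Lambda(n)$ in terms of orthonormal systems of matrices.

**Theorem 1.2.** *For every $n$,*
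$$\Lambda(n)=\sup\Big\|\sum_{j=1}^n\bar h_j\otimes h_j\Big\|_1,\qquad h_j=a^{1/2}g_jb^{1/2}.\tag{1.2}$$
*The supremum is taken over all $N$, all positive definite $a,b\in M_N$ with $\|a\|_2=\|b\|_2=1$, and all $g_1,\dots,g_n\in M_N$ which are orthonormal for the Hilbert–Schmidt inner product.*

For diagonal matrices, (1.2) is the double sum $\sum_{s,t}|\sum_jf_j(s)\overline{f_j(t)}|\mu_s\mu_t$ studied in [KT]. The idea of [KT] for estimating this sum has two parts. One uses the inequality
$$(|u|-\alpha)^2\ge (|u|^2-\alpha^2)^2/(1+\alpha)^2,\qquad |u|\le1,\tag{1.3}$$
and then bounds the resulting fourth moment from below by Sidelnikov's inequality. We follow this plan, with a change of density in place of the step questioned in [CL].

The new difficulty is that the densities need not commute with the $g_j$. We handle it by averaging over the associated modular group. In terms of a parameter $\delta$ which measures the failure of commutation, the averaging weakens the fourth moment estimate by $O(\delta/n^2)$. It also improves the second moment estimate by an amount of order $\delta/n$. For $n\ge 8$ the improvement covers the loss.

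## 2. Completely bounded projections and trace duality

This section contains the proof of Theorem 1.2. The duality is standard in operator space theory (cf. [EJR], [J], [Le]), and we prove the form that we need. Its combination with an orthogonal projection goes back to Lewis [L.2] and [KT].

**Lemma 2.1.** *Let $F$ be a finite-dimensional operator space. The functionals of norm at most $1$ on $CB(F,M_N)$ are exactly those of the form*
$$\varphi(v)=\sum_{i,l=1}^N\big(a\,v(Y_{il})\,b\big)_{il},\tag{2.1}$$
*where $Y=(Y_{il})$ lies in the unit ball of $M_N(F)$, and $a,b\in M_N$ are positive semidefinite with $\|a\|_2,\|b\|_2\le1$. One can make $a$ and $b$ invertible at the cost of an arbitrarily small increase of their norms.*

**Proof.** Let $\mathcal C$ be the set of functionals
$$v\mapsto\langle(\mathrm{id}_{M_k}\otimes v)(Y)\xi,\eta\rangle,$$
where $k$ is arbitrary, $Y$ lies in the unit ball of $M_k(F)$, and $\xi,\eta$ lie in the unit ball of $\mathbb C^k\otimes\mathbb C^N$. This set is balanced and norms $CB(F,M_N)$. Taking direct sums shows that it is convex.

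Let $\Omega=\sum_{i\le N}e_i\otimes e_i$. By polar decomposition, $\xi=(w\otimes b)\Omega$ and $\eta=(w'\otimes a)\Omega$, where $w,w':\mathbb C^N\to\mathbb C^k$ are contractions and $a,b$ are as in the statement. Replacing $Y$ by $w'^*Yw$ gives (2.1). Conversely, each functional (2.1) belongs to $\mathcal C$. Thus $\mathcal C$ is compact, and by the bipolar theorem it is the dual unit ball.

For the last assertion, write $(1\otimes b)\Omega=(w\otimes(b+\varepsilon))\Omega$, where $w$ is the transpose of the contraction $(b+\varepsilon)^{-1}b$. Absorb $w$ into $Y$, and treat $a$ in the same way. $\square$

We record one computation. Suppose that $\pi:F\to M_N$ is linear and $v(x)=\sum_j\operatorname{tr}(\pi(x)k_j^*)f_j$ with $k_j,f_j\in M_N$. Put $Y'=\sum e_{il}\otimes\pi(Y_{il})$. Then (2.1) becomes
$$\varphi(v)=\sum_j\operatorname{tr}\Big(Y'\big(\overline{af_jb}\otimes k_j\big)^*\Big).\tag{2.2}$$

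**Proof of Theorem 1.2.** Let $S$ be the right hand side of (1.2), and let $E\subset B(H)$ have dimension $n$. Fix a finite-dimensional space $F$ with $E\subset F\subset B(H)$. Fix also a finite-dimensional subspace $L\subset H$ such that the compression $\pi:B(H)\to B(L)=M_N$ is injective on $E$.

As $P$ runs over the projections from $F$ onto $E$, the maps $\pi P$ form an affine subspace of $CB(F,M_N)$. Let $\lambda$ be its distance from $0$. By the Hahn–Banach theorem, some functional $\varphi$ of norm one takes the constant value $\lambda$ on this subspace. Represent $\varphi$ by (2.1) with invertible $a,b$.

Choose a basis $x_1,\dots,x_n$ of $E$ such that the matrices $g_j=a^{1/2}\pi(x_j)b^{1/2}$ are orthonormal, and put $h_j=a^{1/2}g_jb^{1/2}$. Then $Px=\sum_j\operatorname{tr}(\pi(x)h_j^*)x_j$ is a projection onto $E$. Since $a\pi(x_j)b=h_j$ and $\|Y'\|\le1$, formula (2.2) gives
$$\lambda=\varphi(\pi P)\le\Big\|\sum_j\bar h_j\otimes h_j\Big\|_1\le\|a\|_2\|b\|_2\,S.$$
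Hence $\lambda\le S$, and there is a projection $P_{F,L}:F\to E$ with $\|\pi P_{F,L}\|_{cb}\le S$.

These projections are uniformly bounded when $L$ contains a fixed admissible subspace $L_0$. Take their pointwise limit along an ultrafilter as $F$ and $L$ increase. The limit is a projection $P:B(H)\to E$, and all its compressions have cb norm at most $S$. Therefore $\|P\|_{cb}\le S$.

Conversely, let $a,b,h_j$ be as in (1.2). For $Y\in M_N\otimes M_N$ consider the sesquilinear form $B_Y(h,k)=\operatorname{tr}(Y(\bar h\otimes k)^*)$. Choose a contraction $Y$ with
$$\sum_jB_Y(h_j,h_j)=\Big\|\sum_j\bar h_j\otimes h_j\Big\|_1.$$
The conjugate-linear isometry $\bar x\otimes y\mapsto\bar y\otimes x$ turns $B_Y(h,k)$ into $\overline{B_Y(k,h)}$. After averaging $Y$ with its image, we may assume that $B_Y$ is hermitian.

Define a self-adjoint operator $w$ on $M_N$ by
$$\langle wg,g'\rangle=B_Y(a^{1/2}gb^{1/2},a^{1/2}g'b^{1/2}).$$
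Let $g_1',\dots,g_n'$ be orthonormal eigenvectors for its $n$ largest eigenvalues $\lambda_1,\dots,\lambda_n$. Let $E$ be the span of the matrices $f_j=a^{-1/2}g_j'b^{-1/2}$.

Any projection from $M_N$ onto $E$ has the form $Px=\sum_j\operatorname{tr}(xk_j^*)f_j$ with $\operatorname{tr}(f_jk_j^*)=1$. By (2.2),
$$\|P\|_{cb}\ge\varphi(P)=\sum_j\langle wg_j',a^{-1/2}k_jb^{-1/2}\rangle=\sum_j\lambda_j\ge\sum_j\langle wg_j,g_j\rangle.$$
The last sum equals $\|\sum_j\bar h_j\otimes h_j\|_1$. Thus $\Lambda(n)\ge S$. $\square$

## 3. Densities in an extremal position

We first replace $a$ and $b$ by densities with respect to which the kernel in (1.2) is a contraction. This is a two-sided version of Lewis' change of density [L.1], and it is obtained by Lagrange multipliers.

**Proposition 3.1.** *Let $h_1,\dots,h_n$ be as in (1.2). There are matrices $z_1,\dots,z_n$ of a common size $N_1\times N_2$, and positive definite diagonal matrices $\rho\in M_{N_1}$, $\sigma\in M_{N_2}$, such that*
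$$\operatorname{tr}\rho^2=\operatorname{tr}\sigma^2=1,\qquad\sum_jz_j\sigma z_j^*=\rho,\qquad\sum_jz_j^*\rho z_j=\sigma,\tag{3.1}$$
*and the following holds. Put*
$$Z=\sum_j\bar z_j\otimes z_j,\quad D=\rho\otimes\rho,\quad D'=\sigma\otimes\sigma,\quad\Gamma=\big(\operatorname{tr}(\rho z_j\sigma z_k^*)\big)_{j,k=1}^n,\quad s=\|\Gamma\|_2 .$$
*Then $\|Z\|\le1$, $\operatorname{tr}\Gamma=1$, and*
$$\Big\|\sum_j\bar h_j\otimes h_j\Big\|_1\le s^{-2}\|DZD'\|_1.\tag{3.2}$$

**Proof.** For any matrices $y_1,\dots,y_n$, Bessel's inequality for the system $(g_j)$ gives
$$\sum_{j,k}|\operatorname{tr}(h_jy_k^*)|^2\le\sum_k\|a^{1/2}y_kb^{1/2}\|_2^2=\operatorname{tr}\Big(a\sum_ky_kby_k^*\Big)\le\Big\|\sum_k\bar y_k\otimes y_k\Big\|.\tag{3.3}$$

Now regard the $h_j$ as operators from the range of $\sum h_j^*h_j$ to the range of $\sum h_jh_j^*$. This does not change the left side of (3.2), and the inequality between the outer terms of (3.3) remains valid. Both $\sum h_j^*h_j$ and $\sum h_jh_j^*$ become invertible.

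Minimize
$$\Phi(\rho,\sigma)=\sum_j\operatorname{tr}(\rho^{-1}h_j\sigma^{-1}h_j^*)$$
over positive definite $\rho,\sigma$ with $\|\rho\|_2=\|\sigma\|_2=1$. Since $\sigma^{-1}\ge I$, we have $\Phi\ge\operatorname{tr}(\rho^{-1}\sum h_jh_j^*)$. So $\Phi\to\infty$ when $\rho$ approaches a singular matrix, and the same holds for $\sigma$. Hence the minimum $\kappa>0$ is attained. Choose orthonormal bases in which the minimizers are diagonal.

The Lagrange condition for $\rho$ says that $\rho^{-1}(\sum h_j\sigma^{-1}h_j^*)\rho^{-1}$ is a multiple of $\rho$. Pairing with $\rho$ shows that the multiplier is $\kappa$. The same argument applies to $\sigma$, so
$$\sum_jh_j\sigma^{-1}h_j^*=\kappa\rho^3,\qquad\sum_jh_j^*\rho^{-1}h_j=\kappa\sigma^3 .$$
The matrices $z_j=\kappa^{-1/2}\rho^{-1}h_j\sigma^{-1}$ therefore satisfy (3.1). This also gives $\operatorname{tr}\Gamma=\operatorname{tr}\rho^2=1$.

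As a map on $M_{N_2}$, the self-adjoint operator $Z^*Z$ preserves positivity and fixes $\sigma$. It therefore preserves the order interval $[-\sigma,\sigma]$, which spans $M_{N_2}$. Its powers are thus bounded, and so $\|Z\|\le1$.

Finally, $\Gamma_{jk}=\kappa^{-1/2}\operatorname{tr}(h_jz_k^*)$, so (3.3) gives $\kappa s^2\le1$. Since $\sum\bar h_j\otimes h_j=\kappa DZD'$, inequality (3.2) follows. $\square$

We keep this notation from now on. Equip the $N_1\times N_2$ matrices with the inner product $\langle y,y'\rangle=\operatorname{tr}(\rho y\sigma y'^*)$. The maps
$$y\mapsto y(t)=\rho^{it}y\sigma^{-it},\qquad t\in\mathbb R,$$
form a unitary group. Its spectral decomposition gives $z_j(t)=\sum_\omega e^{it\omega}z_j^\omega$, a finite sum over real frequencies $\omega$.

The Gram matrices $\Gamma_\omega=(\langle z_j^\omega,z_k^\omega\rangle)_{j,k}$ are positive semidefinite, and their sum is $\Gamma$. The numbers $\nu_\omega=\operatorname{tr}\Gamma_\omega$ add up to $1$. Define
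$$\Delta=\sum_\omega(1-\operatorname{sech}2\omega)\Gamma_\omega,\qquad\delta=\operatorname{tr}\Delta,\qquad\gamma=\tfrac12\operatorname{tr}(\Gamma\Delta),\qquad f=\|\Gamma-I/n\|_2 .$$
Note that $s^2=1/n+f^2$. Also, $\delta=0$ exactly when $\rho z_j=z_j\sigma$ for all $j$.

Let $t,t',u$ be independent symmetric random variables with
$$\mathbb E e^{i\omega t}=\mathbb E e^{i\omega t'}=\operatorname{sech}\omega,\qquad\mathbb E e^{i\omega u}=(\operatorname{sech}\omega)^{1/2}.$$
Such variables exist. By the product formula for $\cosh$, one may take $u=\sum_{k\ge1}\xi_k\eta_k/(\pi(k-\frac12))$ with independent standard Gaussians $\xi_k,\eta_k$. Then $t$ can be taken as the sum of two independent copies of $u$.

Put
$$Z(t)=D^{it}ZD'^{-it}=\sum_j\overline{z_j(-t)}\otimes z_j(t),\qquad X=\mathbb E\,Z(t).$$
Averages of this kind are familiar from the theory of matrix means [HK].

**Lemma 3.2.** *We have $\|X\|\le1$ and $DZD'=\frac12(D^2X+XD'^2)$. Moreover,*
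$$\tfrac12\big(\|DX\|_2^2+\|XD'\|_2^2\big)\le s^2-\gamma,\tag{3.4}$$
$$\delta/n\le2\gamma+f\sqrt{2\gamma}.\tag{3.5}$$

**Proof.** The matrix $X$ is an average of contractions. If $d_i$ and $d_l'$ are the diagonal entries of $D$ and $D'$, then
$$X_{il}=\operatorname{sech}\big(\log(d_i/d_l')\big)Z_{il}=\frac{2d_id_l'}{d_i^2+d_l'^2}Z_{il}.$$
This proves the formula for $DZD'$. It also shows that the left side of (3.4) equals $\operatorname{tr}(DXD'Z^*)$.

Expanding the tensor products, we find
$$\operatorname{tr}(DZ(t)D'Z^*)=\sum_{j,k}\overline{\langle z_j(-t),z_k\rangle}\,\langle z_j(t),z_k\rangle=\sum_{\omega,\omega'}e^{it(\omega+\omega')}\operatorname{tr}(\Gamma_\omega\Gamma_{\omega'}).$$
The real part of this expression is
$$\Big\|\sum_\omega\cos(t\omega)\Gamma_\omega\Big\|_2^2-\Big\|\sum_\omega\sin(t\omega)\Gamma_\omega\Big\|_2^2\le\sum_\omega\cos^2(t\omega)\operatorname{tr}(\Gamma_\omega\Gamma).$$
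Here we dropped the second norm. In the first we used $\operatorname{tr}(\Gamma_\omega\Gamma_{\omega'})\ge0$ and $2xy\le x^2+y^2$. Since $\mathbb E\cos^2(t\omega)=1-\frac12(1-\operatorname{sech}2\omega)$, taking expectations gives (3.4).

As $0\le\Delta\le\Gamma$, we have $\|\Delta\|_2^2\le\operatorname{tr}(\Gamma\Delta)=2\gamma$. Hence
$$\delta/n=\operatorname{tr}(\Gamma\Delta)-\operatorname{tr}\big((\Gamma-I/n)\Delta\big)\le2\gamma+f\sqrt{2\gamma}.\qquad\square$$

## 4. The estimate for the cb projection constant

The first lemma takes the place of Sidelnikov's inequality. Like Gerzon's bound, it rests on the fact that the products $z_jz_k^*$ span a space of dimension at most $n^2$.

**Lemma 4.1.** *There is a hermitian matrix $\Theta$ such that*
$$\|D\Theta\|_2\le n,\qquad\operatorname{tr}(D\Theta D)\le1,\qquad\operatorname{tr}(D\Theta D\,XX^*)\ge1-\tfrac{10}3\delta .$$

**Proof.** Let $\mathcal H$ be the space $M_{N_1}$ with the inner product $\langle x,y\rangle=\operatorname{tr}(\rho x\rho y^*)$. For real $p,q$ put
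$$x(p,q)=\big(z_j(p)z_k(q)^*\big)_{j,k}\in\mathcal H^{n^2},\qquad m(p,q)=\sum_jz_j(q)^*\rho z_j(p)\in M_{N_2}.$$
Cyclicity of the trace gives
$$\langle x(p,q),x(p',q')\rangle=\operatorname{tr}\big(m(p,p')\,m(q,q')^*\big),\qquad\operatorname{tr}\big(m(p,p')\sigma\big)=\sum_\omega e^{i(p-p')\omega}\nu_\omega.\tag{4.1}$$
By (3.1) we have $m(p,p)=\sigma$. Hence $\|x(p,q)\|=1$ for all $p,q$.

From now on let $p=t+u$ and $q=t'+u$, and write
$$x_+=x(p,q),\qquad x_-=x(-p,-q),\qquad x_0=\mathbb E x_+=\mathbb E x_- .$$
Let $\mathcal X\subset\mathcal H$ be the span of the $n^2$ entries of $x_0$, and let $\Pi$ be the orthogonal projection onto $\mathcal X$. On $\mathcal H^{n^2}$ we let $\Pi$ act entrywise.

The pair $(p,q)$ is exchangeable, so $\mathcal X$ is closed under adjoints. Inner products of hermitian elements of $\mathcal H$ are real. Therefore $\mathcal X$ has an orthonormal basis of hermitian matrices $w_1,\dots,w_r$, with $r\le n^2$. Define the hermitian matrices
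$$\Theta_0=\sum_k\bar w_k\otimes w_k,\qquad\Theta=\mathbb E\,D^{-iu}\Theta_0D^{iu}.$$
For $x,y\in\mathcal H$ we have
$$\operatorname{tr}\big(D\Theta_0D(\bar x\otimes y)\big)=\langle\Pi y,\Pi x\rangle.\tag{4.2}$$

The entries of $\Theta$ satisfy $|\Theta_{il}|^2=2d_id_l(d_i^2+d_l^2)^{-1}|(\Theta_0)_{il}|^2$. Since $\Theta$ is hermitian, (4.2) gives
$$\|D\Theta\|_2^2=\sum_{i,l}\frac{d_i^2+d_l^2}2|\Theta_{il}|^2=\operatorname{tr}(D\Theta_0D\Theta_0)=r\le n^2 .$$
Also $\operatorname{tr}(D\Theta D)=\operatorname{tr}(D\Theta_0D)=\|\Pi I\|^2\le\operatorname{tr}\rho^2=1$. This proves the first two assertions.

For the third, note that $D^{iu}Z(t)Z(t')^*D^{-iu}=Z(p)Z(q)^*$. By (4.2), the real number $\tau=\operatorname{tr}(D\Theta DXX^*)$ satisfies
$$\tau=\mathbb E\operatorname{Re}\langle\Pi x_+,\Pi x_-\rangle=\mathbb E\Big\|\Pi\frac{x_++x_-}2\Big\|^2-\mathbb E\Big\|\Pi\frac{x_+-x_-}2\Big\|^2 .$$
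We apply Jensen's inequality and $\Pi x_0=x_0$ to the first term, and drop $\Pi$ in the second. This yields
$$\tau\ge\|x_0\|^2-\tfrac12\big(1-\mathbb E\operatorname{Re}\langle x_+,x_-\rangle\big).\tag{4.3}$$

Let $(p',q',u')$ be an independent copy of $(p,q,u)$. Given $u$ and $u'$, the pairs $(p,p')$ and $(q,q')$ are independent and identically distributed. By (4.1), Jensen's inequality and $\|\sigma\|_2=1$,
$$\|x_0\|^2=\mathbb E\big\|\mathbb E[m(p,p')\mid u,u']\big\|_2^2\ge\big|\mathbb E\operatorname{tr}(m(p,p')\sigma)\big|^2=A^2,\qquad A=\sum_\omega\nu_\omega\operatorname{sech}^3\omega .$$
Conditioning on $u$, we get in the same way
$$\mathbb E\langle x_+,x_-\rangle=\mathbb E\big\|\mathbb E[m(p,-p)\mid u]\big\|_2^2\ge B^2,\qquad B=\sum_\omega\nu_\omega(\operatorname{sech}2\omega)^{3/2}.$$
Thus (4.3) implies
$$\tau\ge A^2-\tfrac12(1-B^2)\ge1-2(1-A)-(1-B).$$

It remains to check that, for every $\omega$,
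$$2(1-\operatorname{sech}^3\omega)+1-(\operatorname{sech}2\omega)^{3/2}\le\tfrac{10}3(1-\operatorname{sech}2\omega).\tag{4.4}$$
Put $y=\operatorname{sech}2\omega$, so that $\operatorname{sech}^2\omega=2y/(1+y)$. For $0<v\le1$, the inequality $\sqrt v\ge2v/(1+v)$ gives
$$1-v^{3/2}\le(1-v)\frac{1+2v}{1+v}.$$
Apply this with $v=2y/(1+y)$ and with $v=y$. The left side of (4.4) is then at most
$$(1-y)\,\frac{3+15y+6y^2}{1+4y+3y^2}.$$
The fraction is smaller than $10/3$, because $1-5y+12y^2>0$. $\square$

The second lemma is an operator version of (1.3). For a real number $\beta$ we write $\beta_+=\max(\beta,0)$.

**Lemma 4.2.** *Let $\alpha>0$. Let $D$ be positive definite with $\operatorname{tr}D^2=1$, and let $X$ be a contraction, possibly rectangular. Suppose that a hermitian matrix $\Theta$ satisfies $\|D\Theta\|_2\le n$ and $\operatorname{tr}\big(D\Theta D(XX^*-\alpha^2I)\big)\ge\beta$. Then*
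$$2\alpha\|D^2X\|_1\le\|DX\|_2^2+\alpha^2-\frac{\beta_+^2}{n^2(1+\alpha)^2}.$$

**Proof.** The statement depends only on $XX^*$, so we may replace $X$ by the square matrix $(XX^*)^{1/2}$. Choose a unitary $Y$ with $\operatorname{tr}(D^2XY^*)=\|D^2X\|_1$, and put $R=X-\alpha Y$. Then
$$\|DR\|_2^2=\|DX\|_2^2-2\alpha\|D^2X\|_1+\alpha^2 .$$
The hermitian part of $R(X+\alpha Y)^*$ is $XX^*-\alpha^2I$. Hence
$$\beta\le\operatorname{Re}\operatorname{tr}\big(D\Theta\cdot DR\cdot(X+\alpha Y)^*\big)\le n(1+\alpha)\|DR\|_2 .$$
The two displayed relations give the lemma. $\square$

**Proof of Theorem 1.1.** **(a)** By Theorem 1.2 and Proposition 3.1, it suffices to estimate $s^{-2}\|DZD'\|_1$. Let $\alpha=1/\sqrt{n+1}$. A direct calculation gives
$$G(n)=n\alpha+\frac{1-\alpha}n,\qquad\frac1n+\alpha^2-\frac{(1-\alpha)^2}{n^2}=\frac{2\alpha G(n)}n.\tag{4.5}$$

By Lemma 4.1, we may apply Lemma 4.2 to $D$ and $X$ with
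$$\beta=1-\alpha^2-\tfrac{10}3\delta .$$
The system $(z_j^*)$ satisfies (3.1) with $\rho$ and $\sigma$ interchanged. Its frequencies are the negatives of those of $(z_j)$, so it has the same value of $\delta$, and its averaged kernel is $X^*$. Hence Lemma 4.2 also applies to $D'$ and $X^*$, with the same $\beta$. We average the two inequalities and use Lemma 3.2, obtaining
$$2\alpha\|DZD'\|_1\le s^2-\gamma+\alpha^2-\frac{\beta_+^2}{n^2(1+\alpha)^2}.\tag{4.6}$$

Next we bound $\delta$. Put
$$c=2\alpha G(n)-1=\frac{n-1}{n+1}+\frac{2\alpha(1-\alpha)}n .$$
Then $c=1/\sqrt3$ for $n=2$, $c=2/3$ for $n=3$, and $c\ge3/5$ for $n\ge4$. In all cases $c\ge25/48$. By the arithmetic–geometric mean inequality, $f\sqrt{2\gamma}\le\frac25\gamma+\frac{12}5cf^2$. So (3.5) gives
$$\delta\le\tfrac{12}5\,n\,(\gamma+cf^2).\tag{4.7}$$

Let
$$\theta=\min\Big\{1,\ \frac{(1+\sqrt{n+1})^2}{16}\Big\}.$$
Note that $\theta=1$ precisely when $n\ge8$. We use the inequality $\beta_+^2\ge2y\beta-y^2$, valid for $y\ge0$, with $y=\theta(1-\alpha^2)$. Together with (4.7), it yields
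$$\frac{\beta_+^2}{n^2(1+\alpha)^2}\ge(2\theta-\theta^2)\frac{(1-\alpha)^2}{n^2}-\frac{16\,\theta(1-\alpha)}{n(1+\alpha)}(\gamma+cf^2).$$
Since $n(1+\alpha)/(1-\alpha)=(1+\sqrt{n+1})^2$, the coefficient of $\gamma+cf^2$ is at most $1$.

Substitute this into (4.6). The terms involving $\gamma$ cancel. Using $s^2=1/n+f^2$ and (4.5), we get
$$\begin{aligned}2\alpha\|DZD'\|_1&\le\frac1n+\alpha^2-\frac{(1-\alpha)^2}{n^2}+(1+c)f^2+\frac{(1-\theta)^2(1-\alpha)^2}{n^2}\\&=2\alpha G(n)\,s^2+\frac{(1-\theta)^2(1-\alpha)^2}{n^2}.\end{aligned}$$
As $s^2\ge1/n$, we conclude that
$$\Lambda(n)\le G(n)+\frac{(1-\theta)^2(1-\alpha)^2}{2\alpha n}.\tag{4.8}$$

For $n\ge8$ the last term vanishes. For $2\le n\le7$ we have $(1-\theta)^2<0.285$ and
$$\frac{(1-\alpha)^2}{2\alpha n}=\frac{\alpha(1-\alpha)}{2(1+\alpha)}\le\frac{3-2\sqrt2}2<0.086,$$
so the last term is smaller than $1/40$. This proves (1.1).

Finally,
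$$G(n)=\frac1n+\sqrt{(n-1)(1-n^{-2})}<\sqrt{n-1}+\frac1n,\tag{4.9}$$
which is less than $\sqrt n$ for $n\ge4$. For $2\le n\le7$, direct evaluation gives $\sqrt n-G(n)>0.048>1/40$. Thus $\Lambda(n)<\sqrt n$ for all $n\ge2$.

**(b)** and **(c)** We recall the lower estimate from [KLL] and [K]. Let $v_1,\dots,v_N\in\mathbb C^n$ be unit vectors with $|\langle v_i,v_l\rangle|=\beta>0$ for $i\ne l$, and with $\sum_iv_iv_i^*=(N/n)I$. Then $N/n=1+(N-1)\beta^2$. Let
$$E=\{(\langle\xi,v_i\rangle)_{i\le N}\mid\xi\in\mathbb C^n\}\subset\ell_\infty^N,$$
where $\ell_\infty^N$ is viewed as the diagonal of $M_N$.

The matrix $V=(\langle v_l,v_i\rangle)_{i,l}$ acts on $E$ as multiplication by $N/n$. All entries of $U=(V-(1-\beta)I)/(N\beta)$ have modulus $1/N$. Hence every projection $P$ from $\ell_\infty^N$ onto $E$ satisfies
$$\|P\|\ge\frac1N\sum_{i,l}|P_{il}|\ge|\operatorname{tr}(UP)|=\frac nN\big(1+(N-1)\beta\big).\tag{4.10}$$
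A projection from $M_N$ onto $E$ restricts to such a $P$. So the right side of (4.10) is a lower bound for $\lambda_{cb}(E)$.

For $N=n^2$ and $\beta=1/\sqrt{n+1}$, this bound equals $G(n)$. Together with (a), this proves (b).

If $n-1$ is a prime power, let $N=n^2-n+1$ and let $J\subset\mathbb Z_N$ be a Singer difference set with $n$ elements. The vectors $v_l=n^{-1/2}(e^{2\pi i lk/N})_{k\in J}$, $l\in\mathbb Z_N$, satisfy the above conditions with $\beta=\sqrt{n-1}/n$. In this case (4.10) gives
$$\Lambda(n)\ge\sqrt{n-1}+\frac{n-\sqrt{n-1}}N\ge\sqrt{n-1}+\frac1n-\frac1{n\sqrt{n-1}}.$$
The upper estimate in (c) follows from (a) and (4.9). $\square$

**Remark.** When $\delta=0$, inequality (4.6) gives the bound $G(n)$ for every $n\ge2$. The restriction $n\ge8$ thus comes only from systems with $\rho z_j\ne z_j\sigma$. We do not know whether such systems can exceed $G(n)$ when $n\le7$.

**Example.** The value $G(n)$ in (1.2) can also be reached by matrices which do not commute. Let $n=N=3$ and $a=b=I/\sqrt3$. Let $g_1,g_2,g_3$ be an orthonormal basis of the antisymmetric $3\times3$ matrices. Then
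$$\sum_jg_j\xi g_j^*=\tfrac12\big((\operatorname{tr}\xi)I-\xi^T\big).$$
This map has the singular value $1$ once and the singular value $1/2$ eight times. Hence $\|\sum_j\bar h_j\otimes h_j\|_1=5/3=G(3)$.

Systems of $n^2$ equiangular lines are known in all dimensions listed below, so (4.8) and (4.10) give the following bounds.

| $n$ | lower bound for $\Lambda(n)$ | upper bound for $\Lambda(n)$ | $\sqrt n$ |
|---|---|---|---|
| 2 | 1.3660 | 1.3881 | 1.4142 |
| 3 | 1.6666 | 1.6827 | 1.7321 |
| 4 | 1.9270 | 1.9373 | 2.0000 |
| 5 | 2.1595 | 2.1653 | 2.2361 |
| 6 | 2.3714 | 2.3740 | 2.4495 |
| 7 | 2.5672 | 2.5679 | 2.6458 |
| 8 | $11/4$ | $11/4$ | 2.8284 |
| 15 | $19/5$ | $19/5$ | 3.8730 |
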